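\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pu}{\{\!\{t\}\!\}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\ecl}{\operatorname{ecl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}
\title{Continuous involutions on Zilber fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Zilber field has an involution in whose order topology pseudoexponentiation is continuous, and in fact differentiable and equal to its derivative. We realise the Zilber field of cardinality continuum as a field of complex Puiseux series: the involution conjugates the coefficients, pseudoexponentiation is given by the exponential series near zero, and it becomes complex exponentiation on setting $t=0$.

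The main tool is a triangular system of coordinates on an arbitrary rotund variety. As a further application, we show that on a completed field of Puiseux series, the generic extension of the exponential series satisfies all of Zilber's axioms except the one on the kernel, and is quasiminimal.
\end{abstract}
\maketitle

\section{Introduction}

A Zilber field is an algebraically closed field $K$ with a homomorphism $E:(K,+)\to(K^\times,\cdot)$ that satisfies Schanuel's Conjecture and solves, generically, every system of equations which that conjecture permits. There is one such field in each uncountable cardinality \cite{Zil,BK}, and Zilber conjectured that the one of cardinality $2^{\aleph_0}$, called $\B$, is isomorphic to $\C_{\exp}$.

The function $E$ is produced by amalgamation, and no analysis is involved in its definition. In $\C$, on the other hand, conjugation determines a real closed subfield, hence a topology, and $\exp$ is the solution of a differential equation in that topology. One is led to ask how much of this picture exists on $\B$. The existence of an \emph{involution}, an automorphism of order two, was asked in \cite{KMO} and proved by Mantova \cite{Man} in cardinality up to the continuum. His involutions make $E$ discontinuous. He singled this out as the main limitation of the method, and obtained continuous functions only by giving up the axiom of strong exponential-algebraic closure. We show that no axiom has to be given up.

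\begin{thm}\label{main}
Every Zilber field $K_E$ has an involution $\sigma$ with the following property. Writing $|z|=\sqrt{z\sigma(z)}$, there is $\varepsilon>0$ in the real closed field $K^\sigma$ such that
\[
\Bigl|E(z)-\sum_{j<n}\frac{z^j}{j!}\Bigr|\le|z|^n\qquad\text{for all }|z|<\varepsilon\text{ and all }n\ge2.
\]
In particular, $E$ is continuous and differentiable in the topology induced by $\sigma$, and $E'=E$.
\end{thm}

For $\B$ we can say more: it is an infinitesimal deformation of $\C_{\exp}$ together with its conjugation. Call a Puiseux series $z$ \emph{finite} if it has no negative exponents, and write $z(0)$ for its constant term.

\begin{thm}\label{series}
The field $\B$ can be identified with a subfield of the field $\C\Pu$ of Puiseux series in such a way that:
\begin{enumerate}
\item conjugation of the coefficients is an involution of $\B_E$;
\item $E(z)=\sum_j z^j/j!$ for all finite $z\in\B$ with $z(0)=0$;
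\item $z\mapsto z(0)$ maps the finite elements of $\B$ onto $\C$, and $E(z)(0)=e^{z(0)}$;
\item $\ker E=\lambda\Z$, where $\lambda$ is finite and $\lambda(0)=2\pi i$.
\end{enumerate}
In particular, $E$ is strictly increasing on the finite real elements.
\end{thm}

The method also gives a non-archimedean counterpart of Zilber's quasiminimality conjecture. Fix a countable algebraically closed field $k$ of characteristic $0$ and infinite transcendence degree, and let $\widehat K$ be the completion of $k\Pu$. As a pure field, $\widehat K$ is isomorphic to $\C$. The exponential series converges on the maximal ideal, and its extensions to homomorphisms $\widehat K\to\widehat K^\times$, all of them locally analytic, form a Polish space $\mathcal E$ under pointwise convergence.

\begin{thm}\label{complete}
For a comeagre set of $E\in\mathcal E$, the exponential field $\widehat K_E$ satisfies all the axioms of Zilber fields except that its kernel is not cyclic. Moreover, it is quasiminimal: every definable subset of $\widehat K$ is countable or co-countable.
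\end{thm}

The three theorems share one difficulty. Once $E$ is prescribed on the infinitesimals, we may no longer pick a generic point of a variety and declare that it lies on the graph of $E$. For instance, an equation $z_1z_2=t$ forces one of $z_1,z_2$ to be infinitesimal, so that a genuine analytic equation must be solved. We overcome this by showing that every rotund variety has coordinates in which the equations can be treated one block at a time, however the prescribed values happen to fall (Theorem \ref{triang}).

Our involutions do not make $E$ increasing on the whole fixed field, and nothing here decides Zilber's conjectures for $\C_{\exp}$ itself; see \S\ref{limits}. Real closed subfields of Zilber fields with increasing exponential were found by Shkop \cite{Shk}. The use of Ax's theorem \cite{Ax} to get Schanuel properties in fields of series is well established, see for example \cite{KMS}. Our inductive operations, and the use of Kummer-generic varieties to count solutions, are modelled on \cite{Man}. The proof of Theorem \ref{triang} combines a minimisation in the spirit of weighted matroid intersection \cite{Fra} with a passage to the boundary of the torus, an idea used by Gallinaro \cite{Gal} for products of a linear space and a subvariety of $\G_m^n$.

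\subsection*{Structure of the paper}
Section \ref{defs} fixes the terminology. Section \ref{cons} describes the construction, assuming one statement on solving equations, which is proved in Sections \ref{sectri} and \ref{secsol}. Section \ref{verif} checks the axioms and concludes the proof of Theorems \ref{main} and \ref{series}. Section \ref{further} contains the proof of Theorem \ref{complete}.

\section{Definitions and axioms}\label{defs}

\subsection{Definitions}
Fields have characteristic $0$, and varieties are absolutely irreducible. We write $\td$ for transcendence degree, $\acl$ for algebraic closure, and $\G=\G_a\times\G_m$. A point $(z,w)\in\G^n$ over an algebraically closed field always comes with a coherent choice of roots, so that $m\cdot z$ and $w^m$ make sense for $m\in\Q^n$. For a subspace $M\subset\Q^n$, put $z^M=\{m\cdot z:m\in M\}$ and $w^M=\{w^m:m\in M\}$.

Let $V\subset\G^n$ be a variety with generic point $(z,w)$ over an algebraically closed field $F$. We say that $V$ is
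\begin{itemize}
\item \emph{rotund} if $\td(z^M,w^M/F)\ge\dim M$ for all $M$;
\item \emph{free} if $m\cdot z\notin F$ and $w^m\notin F$ for all $m\ne0$;
\item \emph{perfectly rotund} if it is free, rotund, of dimension $n$, and the inequality above is strict for $0<\dim M<n$;
\item \emph{Kummer-generic} if for each integer $q\ge1$ there is just one variety $W$ with $q\cdot W=V$.
\end{itemize}
By Zilber's Thumbtack Lemma, every free variety has the form $q\cdot W$ with $W$ Kummer-generic (see \cite[\S2]{Man}). Given an exponential function $E$, we write $\langle x\rangle=(x,E(x))$. A \emph{solution} of $V$ is a tuple $x$ with $\langle x\rangle\in V$. It is \emph{generic} over a field if the point $\langle x\rangle$ is.

\subsection{Zilber's axioms}
Following \cite{Zil,KirN}, $K_E$ is a Zilber field if:
\begin{description}
\item[(ELA)] $K$ is algebraically closed and $E:K\to K^\times$ is a surjective homomorphism;
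\item[(STD)] $\ker E$ is infinite cyclic;
\item[(SP)] $\td(\langle x\rangle/\Q)\ge n$ for all $\Q$-linearly independent $x_1,\dots,x_n$;
\item[(SEC)] every free rotund $V\subset\G^n$ of dimension $n$ has a generic solution over each finitely generated field of definition;
\item[(CCP)] for each such variety and field, there are only countably many generic solutions.
\end{description}

A derivation $\partial$ is \emph{compatible} with a partial exponential function $E$ if $\partial E(x)=E(x)\partial x$ on $\dom E$. The closure $\ecl(X)$ consists of the coordinates of the non-singular solutions of square systems of exponential polynomials over $X$. By \cite[Theorem 1.1]{KirE}, it is a pregeometry, and $\ecl(X)$ is the common kernel of the compatible derivations vanishing on $X$. Under (SP), axiom (CCP) says that finite sets have countable closure.

\begin{fact}[\cite{Zil,BK,KirN}]\label{categ}
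A Zilber field is determined up to isomorphism by its $\ecl$-dimension, and its $\ecl$-closed subfields are Zilber fields.
\end{fact}

\subsection{Differentials}
To a point $(z,w)\in\G^n(L)$ we attach the K\"ahler differentials $\omega_j=\dlog w_j-dz_j$. When $E$ is given, we also write $\omega(x)=\dlog E(x)-dx$, which is $\Q$-linear in $x$. We need two known consequences of Ax's theorem, and include the short deductions. For the second, compare \cite[\S6]{KirB}.

\begin{lem}\label{ax}
Let $\Delta$ be a set of derivations of $L$ with constant field $C$. Suppose that $\partial w_j=w_j\partial z_j$ for all $\partial\in\Delta$ and all $j$, and that $z_1,\dots,z_n$ are $\Q$-linearly independent modulo $C$. Then $\omega_1,\dots,\omega_n$ are linearly independent in $\Omega_{L/C}$.
\end{lem}
\begin{proof}
Under these hypotheses, \cite[Theorem 3]{Ax} states that $\td(z,w/C)\ge n+\operatorname{rank}(\partial z_j)_{\partial,j}$. Let $N=\td(z,w/C)$, and let $r$ be the rank of the $\omega_j$. The $C$-derivations of $C(z,w)$ annihilating the $\omega_j$ form a space of dimension $N-r$, and are determined by their values on $z$. The restrictions of the members of $\Delta$ are $L$-linear combinations of them, so their constant field is $C$. Applying Ax's theorem to this space gives $N\ge n+N-r$.
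\end{proof}

\begin{lem}\label{basis}
If $(z,w)$ is generic in a rotund variety $V\subset\G^n$ of dimension $n$ over $F=\acl F$, then the $\omega_j$ form a basis of $\Omega_{L/F}$, where $L=\acl F(z,w)$.
\end{lem}
\begin{proof}
Let $C$ be the constant field of the $F$-derivations of $L$ annihilating the $\omega_j$, and let $M=\{m:m\cdot z\in C\}$. Then $w^M\subset C$, so $\td(C/F)\ge\dim M$. The span of the $\omega_j$ contains $dC$, and by Lemma \ref{ax} it has dimension at least $n-\dim M$ modulo the span of $dC$. So it has dimension at least $n$.
\end{proof}

\section{The construction}\label{cons}

We proceed in two stages. First we define an exponential function on a whole field of Puiseux series, disregarding (STD) and (CCP). Then we select a subfield in which these axioms hold too.

\subsection{The function on small elements}
Fix a cardinal $\kappa\ge2^{\aleph_0}$ with $\kappa^{\aleph_0}=\kappa$. If $\kappa=2^{\aleph_0}$, let $k=\C$ and let $e$ be complex exponentiation. Otherwise, let $k=R(i)$ for a real closed field $R\supset\R$ of cardinality $\kappa$, and let $e$ be the restriction of complex exponentiation to $2\pi i\Q$. In this section, the words \emph{closed} and \emph{independent}, for subsets of $k$, refer to $\ecl$ in $(k,e)$. In both cases $|\ecl(X)|=|X|+\aleph_0$.

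Let $L=k\Pu$. It is algebraically closed of cardinality $\kappa$. Let $\sigma$, also written as a bar, conjugate the coefficients. An element is \emph{real} if $\bar x=x$ and \emph{imaginary} if $\bar x=-x$. Let $\m$ be the set of series with only positive exponents, put $O=\dom(e)+\m$, and define
\[
\exp(c+x)=e(c)\sum_j x^j/j!\qquad(c\in\dom(e),\ x\in\m).
\]
Let $\Delta$ be the set of derivations of $k$ compatible with $e$, acting on $L$ coefficientwise. They are compatible with $\exp$, and so is $d/dt$.

Schanuel's Conjecture is not available, so we perturb $\exp$. Choose a $\Q$-basis of $\dom(e)$ made of real and imaginary elements, and containing a basis $(c_j)$ of $\dom(e)\cap\ecl(\emptyset)$ with $c_0=2\pi i$. Choose independent real elements $s_j\in k$. Let $\tau:O\to\m$ be the $\Q$-linear map that sends $c_j$ to $c_js_jt$, and vanishes on $\m$ and on the rest of the basis. Define
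\begin{equation}\label{twist}
E(x)=\exp(x+\tau(x))\qquad(x\in O).
\end{equation}
This function commutes with $\sigma$. For $\lambda=2\pi i(1-s_0t)$ and $q\in\Q$, we have $E(q\lambda)=e^{2\pi iq}$.

\subsection{Solving one system}
The following statement lets us add solutions without disturbing (\ref{twist}). It is proved in Section \ref{secsol}.

\begin{prop}\label{solve}
Let $L'$ be an algebraically closed field with derivations $\partial_1,\dots,\partial_n$, constant field $C$, and elements $y_1,\dots,y_n$ such that $\partial_iy_j=\delta_{ij}$. Let $D\supset C$ be a $\Q$-subspace of $L'$ with $1\notin\partial_i(D)$ for all $i$, and let $E:D\to L'^\times$ be a homomorphism with which each $\partial_i$ is compatible.

Then every free rotund $V\subset\G^n$ of dimension $n$ over $C$ has a point $(z,w)\in V(L')$, generic over $C$, such that for $A=\{m\in\Q^n:m\cdot z\in D\}$:
\begin{enumerate}
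\item $w^m=E(m\cdot z)$ for all $m\in A$;
\item the matrix $(\partial_iw_j/w_j-\partial_iz_j)_{i,j}$ has rank $n-\dim A$.
\end{enumerate}
\end{prop}

\subsection{An induction}
We view differentials of $L$ as functions $\Delta\to L$. For $x\in O$, the function $\omega(x)$ equals $d\tau(x)$, so it is a linear combination of the $ds_j$.

A \emph{stage} consists of the following data, where $L_0=k_0\Pu$:
\begin{itemize}
\item a closed $\sigma$-stable subfield $k_0\subset k$ of cardinality less than $\kappa$, containing the $s_j$;
\item an extension $E$ of (\ref{twist}), commuting with $\sigma$, to a $\sigma$-stable $\Q$-subspace $D$ with $O\subset D\subset O+L_0$ and $E(D\cap L_0)\subset L_0$;
\item a set $U$ of real elements of $L_0$.
\end{itemize}
We require that
\begin{itemize}
\item[$(*)$] the $ds_j$, the $du$ for $u\in U$, and the $\omega(x)$ for $x$ in a basis of $D$ modulo $O$, are $L$-linearly independent as functions on $\Delta$.
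\end{itemize}
We start with $D=O$ and $U=\emptyset$. We may always enlarge $k_0$, and we may take unions of chains as long as $|k_0|<\kappa$. The functions in $(*)$ vanish on the derivations that kill $k_0$. Hence $(*)$ is preserved whenever the functions being added are independent on those derivations.

In the first three operations, we pick a real $v\in k\setminus k_0$ and replace $k_0$ by $\ecl(k_0,v)$. Each adds one function, which is non-zero at any $\partial\in\Delta$ with $\partial k_0=0$ and $\partial v=1$.

\begin{description}
\item[\textsc{domain}] Given $a\in L_0\setminus D$ real or imaginary, let $\epsilon=1$ or $\epsilon=i$ respectively. Put $E(qa)=\exp(q\epsilon vt)$ for $q\in\Q$.
\item[\textsc{image}] Given $b\in L_0$ positive or of modulus one, let $\epsilon=1$ or $\epsilon=i$ respectively. Put $E(q\epsilon v/t)=b^q$, using the positive roots in the first case and any coherent roots in the second.
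\item[\textsc{base}] Given a real $r\in k_0$, add $r+vt$ to $U$.
\end{description}

The fourth operation takes more care.

\begin{description}
\item[\textsc{sol}] We are given a free rotund $V\subset\G^n$ of dimension $n$ over $L_0$. Every series is congruent modulo $\m$ to a finite sum. So by $\omega$ rounds of \textsc{domain}, we can arrange that $D=O+L_0$ without changing $|k_0|$.

Choose $u_1,\dots,u_n\in k$ whose $2n$ real and imaginary parts are independent over $k_0$. Put $k_1=\ecl(k_0,u)$ and $L_1=k_1\Pu$. Choose $\partial_i\in\Delta$ vanishing on $k_0$ and on the $\bar u_j$, with $\partial_iu_j=\delta_{ij}$. Apply Proposition \ref{solve} to $L_1$, the derivations $t\partial_i$, the elements $y_j=u_j/t$ and the subspace $D\cap L_1$. With the resulting point $(z,w)$, define
\[
E(d+m\cdot z+m'\cdot\bar z)=E(d)\,w^m\,\overline{w^{m'}}\qquad(d\in D,\ m,m'\in\Q^n),
\]
and replace $k_0$ by $\ecl(k_0,u,\bar u)$.
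\end{description}

\begin{lem}\label{solok}
The operation \textsc{sol} produces a stage, and $(\langle z\rangle,\langle\bar z\rangle)$ is generic in $V\times\bar V$ over $L_0$.
\end{lem}
\begin{proof}
Differentiating a non-singular system shows that $\partial_i(k_1)\subset k_1$. On $k_1$, every member of $\Delta$ that kills $k_0$ is a linear combination of the $\partial_i$. Hence the constant field of the $\partial_i$ in $L_1$ is $L_0$. They are compatible with $E$ on $D$, and $t\partial_i(D)\subset\m$. So Proposition \ref{solve} applies.

The $\partial_i$ vanish on $\bar k_1$, so $k_1\cap\bar k_1=k_0$. A series lies in $D$ exactly when its coefficients of negative exponent lie in $k_0$ (of non-positive exponent, if $\kappa>2^{\aleph_0}$). Therefore $m\cdot z+m'\cdot\bar z\in D$ only if $m,m'\in A$. By Proposition \ref{solve}(1), the new function is well defined, and it commutes with $\sigma$.

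Let $m$ run over a basis of $\Q^n$ modulo $A$. By Proposition \ref{solve}(2), the $\omega(m\cdot z)$ are independent on the $\partial_i$, and they vanish on the $\sigma\partial_i\sigma$. The symmetric statement holds for the $\omega(m\cdot\bar z)$. This proves $(*)$.

Finally, a differential field is linearly disjoint, over its own constants, from the constants of any extension. So $L_1$ and $\bar L_1$ are linearly disjoint over $L_0$, which gives the last assertion.
\end{proof}

List all possible inputs of the four operations in a sequence of length $\kappa$, each variety occurring $\kappa$ times. At step $\alpha$, enlarge $k_0$ to contain the countably many coefficients of the input, and apply the operation (skipping \textsc{domain} if the input is already in $D$). This keeps $|k_0|\le|\alpha|+\aleph_0$. From now on, $E$ and $U$ denote the final result.

\begin{prop}\label{ambient}
The function $E:L\to L^\times$ is surjective and commutes with $\sigma$. Moreover:
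\begin{enumerate}
\item the $du$ for $u\in U$, and the $\omega(x)$ for $x$ in a $\Q$-basis of $L$, are linearly independent in $\Omega_{L/\Q}$;
\item if $F\subset L$ is a $\sigma$-stable field with $|F|<\kappa$, every free rotund $V\subset\G^n$ of dimension $n$ over $F$ has a solution $z$ with $(\langle z\rangle,\langle\bar z\rangle)$ generic in $V\times\bar V$ over $F$.
\end{enumerate}
\end{prop}
\begin{proof}
The first sentence holds by construction. For (1), use a basis made of a basis of $\ker\tau$, the $c_j$, and a basis of $L$ modulo $O$. As functions on $\Delta$, we have $\omega(c_j)=c_jt\,ds_j$, and $\omega(x)=0$ for $x\in\ker\tau$. So by $(*)$ a linear relation can only involve the basis of $\ker\tau$. On that space $E=\exp$, and $\Delta\cup\{d/dt\}$ is compatible with it. The constant field of this set is $\ecl(\emptyset)\subset k$, which meets $\ker\tau$ in $0$. By Lemma \ref{ax}, the relation is trivial.

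For (2), Lemma \ref{solok} provides $\kappa$ independent generic points of $V\times\bar V$ of the required form. All but at most $|F|$ of them are generic over $F$.
\end{proof}

\subsection{The subfield}\label{subfield}
Given a $\Q$-subspace $D\subset L$ and a subset $U_0\subset U$, the \emph{field of the pair} $(D,U_0)$ is $F=\acl\Q(U_0,D,E(D))$. We call the pair \emph{tight} if $dF$ lies in the $L$-span of $dU_0$ and $\omega(D)$. For a tight pair, Proposition \ref{ambient}(1) gives
\begin{equation}\label{strong}
\td(\langle x\rangle/F)\ge r\qquad\text{if }x_1,\dots,x_r\in L\text{ are linearly independent modulo }D,
\end{equation}
and equality holds exactly when adjoining $x$ to $D$ gives a tight pair. Every pair $(0,U_0)$ is tight, and so is any sum of tight pairs.

A variety is \emph{rich} in $D$ if it has a solution with coordinates in $D$ that is generic over any given finitely generated field of definition. Equivalently, it has an infinite sequence of independent generic solutions in $D$ over one such field. These are Zariski dense, so a variety rich in $D$ is defined over $F$.

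We build a chain of $\sigma$-stable pairs $(D_\alpha,U_\alpha)_{\alpha<\kappa}$ with fields $F_\alpha$. We start from $(\Q\lambda,\emptyset)$ and take unions at limits. A successor step performs one of the following tasks, if it applies.
\begin{enumerate}
\item[(a)] Add an element of $U$ to $U_\alpha$.
\item[(b)] Adjoin a real or imaginary $a\in F_\alpha\setminus D_\alpha$ to $D_\alpha$.
\item[(c)] For $b\in F_\alpha\setminus E(D_\alpha)$ positive or of modulus one, adjoin the real or imaginary logarithm supplied by \textsc{image}.
\item[(d)] For a perfectly rotund Kummer-generic $V$ over $F_\alpha$ which is \emph{not rich} in $D_\alpha$, adjoin $z$ and $\bar z$ given by Proposition \ref{ambient}(2) for $F_\alpha$.
\end{enumerate}
Each task is listed cofinally often, and the first is (c) for $b=2$. We have $|F_\alpha|\le|\alpha|+\aleph_0$. Put $B=\bigcup_\alpha D_\alpha$. We show in Section \ref{verif} that $B$ is a Zilber field.

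\section{Triangular coordinates on rotund varieties}\label{sectri}

Throughout this section, $(z,w)$ is a generic point of a rotund variety $V\subset\G^n$ of dimension $n$ over an algebraically closed field $F$.

\begin{thm}\label{triang}
There are subspaces
\[
0=S_0=M_0\subset S_1\subset M_1\subset\dots\subset S_s\subset M_s=S_{s+1}=M_{s+1}=\Q^n
\]
with the following property. Put $F_0=F$ and $F_h=\acl F(z^{M_h},w^{M_{h-1}})$. For $0\le h\le s$, let $(b_i)$ be any basis of $S_{h+1}$ modulo $M_h$, and $(a_j)$ any basis of $M_h$ modulo $S_h$. Then the elements $b_i\cdot z$ and $w^{a_j}$ form a transcendence basis of $F_{h+1}$ over $F_h$.
\end{thm}

Thus each monomial $w^{a_j}$ can be chosen freely \emph{after} $a_j\cdot z$ is known. It is essential that this holds for every choice of the $a_j$, since we cannot tell in advance which linear forms will land in the domain of $E$. This freedom will come from a valuation.

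\subsection{Residues}
For functions $u_1,\dots,u_r$ and a set of indices $I$, write $\dlog u_I=\bigwedge_{j\in I}\dlog u_j$.

\begin{lem}\label{residue}
Let $W$ be a variety of dimension $p$ over an algebraically closed field $F'$, and let $u_1,\dots,u_r\in F'(W)^\times$. Suppose that $\sum_{|I|=p}\gamma_I\dlog u_I\ne0$, with $\gamma_I\in F'$. Then there is a valuation $\nu:F'(W)^\times\to\Z^p$, trivial on $F'$, such that $\sum_I\gamma_I\det\nu(u_I)\ne0$.
\end{lem}
\begin{proof}
The case $p=0$ is trivial. Expanding the $\gamma_I$ in a $\Q$-basis of $F'$, we may assume that they are rational. Take a smooth projective model of $W$ with a simple normal crossing divisor $Y$ containing all zeros and poles of the $u_j$. At a point where $p$ components of $Y$ meet, the iterated orders of vanishing define a valuation $\nu$. Up to sign, $\sum\gamma_I\det\nu(u_I)$ is the iterated residue at that point of $\eta=\sum\gamma_I\dlog u_I$. We must show that $\eta=0$ if all these residues vanish, and for this we may assume $F'=\C$.

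We use the mixed Hodge structure on the $p$-th cohomology of the complement of $Y$ \cite[\S3.2]{Del}, with Hodge filtration $\mathsf F$ and weight filtration $\mathsf W$. Logarithmic $p$-forms map isomorphically onto $\mathsf F^p$, and those without $p$-fold residues map into $\mathsf W_{2p-1}$. The class of $(2\pi i)^{-p}\eta$ is rational. Hence it lies in $\mathsf F^p\cap\overline{\mathsf F^p}\cap\mathsf W_{2p-1}$, which is $0$.
\end{proof}

\subsection{Splitting the variety}
A \emph{filtration} is a non-decreasing sequence $(M_h)_{h\ge0}$ of subspaces with $M_0=0$ and $M_h=\Q^n$ for large $h$. Define $F_h$ as in the theorem, and put
\[
\Psi(M_\bullet)=\sum_{h\ge1}\bigl(\td(F_h/F)-\dim M_{h-1}\bigr).
\]
The terms are non-negative by rotundity, and eventually zero. Fix a filtration \emph{minimising} $\Psi$, with $M_s=\Q^n$.

After a rational change of coordinates, we may split $z$ and $w$ into blocks $z_{(h)},w_{(h)}$, $1\le h\le s$, such that the first $h$ blocks correspond to $M_h$. The blocks $w_{(0)}$ and $z_{(s+1)}$ are empty. For $1\le h\le s+1$, let $V_h$ be the locus of $(z_{(h)},w_{(h-1)})$ over $F_{h-1}$. Its dimension is $\td(F_h/F_{h-1})$. Thus
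\[
V'=V_1\times\dots\times V_{s+1}
\]
is a subvariety of $\G^n$ of dimension $n$, defined over $F'=F_{s+1}$.

\begin{lem}\label{split}
The variety $V'$ is rotund.
\end{lem}
\begin{proof}
Let $(z',w')$ be generic in $V'$ over $F'$, and let $N\subset\Q^n$ be a subspace. Put $N_0=0$ and $N_h=M_{h-1}+(N\cap M_h)$. This is a filtration, and its fields $F_h^N$ satisfy $F_{h-1}\subset F^N_h$.

The elements of $z'^{\,N\cap M_h}$ and $w'^{\,N\cap M_{h-1}}$ are algebraic functions on $V_1\times\dots\times V_h$. Over the function field of $V_1\times\dots\times V_{h-1}$, only their components in the blocks $z'_{(h)}$ and $w'_{(h-1)}$ matter, so they have transcendence degree $\td(F^N_h/F_{h-1})$. Summing over $h$,
\begin{align*}
\td(z'^{\,N},w'^{\,N}/F')&\ge\sum_{h=1}^{s+1}\td(F^N_h/F)-\sum_{h=1}^{s}\td(F_h/F)\\
&=\Psi(N_\bullet)-\Psi(M_\bullet)+\sum_{h=1}^s(\dim N_h-\dim M_{h-1}).
\end{align*}
The last sum is $\dim N$, and $\Psi(N_\bullet)\ge\Psi(M_\bullet)$ by minimality.
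\end{proof}

\subsection{Proof of Theorem \ref{triang}}
Let $\Theta_h$ be the wedge product of the forms $\omega_j$ in the first $h$ blocks, with $\Theta_0=1$. We choose $S_s,\dots,S_1$ in this order. Once $S_{h+1}$ is chosen, put $H_h=\acl F_h(z^{S_{h+1}})$, and let $W_h\subset V_{h+1}$ be the locus of $(z_{(h+1)},w_{(h)})$ over $H_h$. We maintain the condition
\begin{equation}\label{top}
\Theta_h\text{ is a non-zero form of top degree on }V_1\times\dots\times V_h\times W_h.
\end{equation}
For $h=s$ we have $W_s=V_{s+1}$, and (\ref{top}) follows from Lemmas \ref{split} and \ref{basis}.

Assume (\ref{top}) for some $h\ge1$, and let $p=\dim W_h$. The functions $w_{(h)}$ live on $W_h$, whereas $\Theta_{h-1}$ and $z_{(h)}$ live on $V_1\times\dots\times V_h$. Comparing degrees,
\[
\Theta_h=\sum_{|I|=p}\pm\,\Theta_{h-1}\wedge dz_{I^c}\wedge\dlog w_I,
\]
where $I$ and $I^c$ partition the $h$-th block. Evaluate the first two factors at a general $F'$-point of $V_1\times\dots\times V_h$, and apply Lemma \ref{residue}. We get a valuation $\nu$ on $F'(W_h)$ such that
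\[
\Theta_{h-1}\wedge\sum_I\pm\det\nu(w_I)\,dz_{I^c}\ne0.
\]
In particular, $m\mapsto\nu(w_{(h)}^m)$ induces a surjection $M_h/M_{h-1}\to\Q^p$. Let $S_h/M_{h-1}$ be its kernel, with basis $(b_i)$. The sum in the last display is a non-zero multiple of $\bigwedge_id(b_i\cdot z_{(h)})$, by the duality between the minors of a matrix and those of its kernel. So
\[
\Theta_{h-1}\wedge\bigwedge_id(b_i\cdot z_{(h)})
\]
is a non-zero form of top degree on $V_1\times\dots\times V_h$, a variety defined over $F_{h-1}$. This has two consequences. First, the $b_i\cdot z$ form a transcendence basis of $H_{h-1}$ over $F_{h-1}$. Second, (\ref{top}) holds for $h-1$, because $W_{h-1}$ is a component of the generic fibre of these functions on $V_h$.

Now let $(a_j)$ be any basis of $M_h$ modulo $S_h$. Up to factors in $F_h^\times$, the $w^{a_j}$ are $p$ monomials in $w_{(h)}$ with $\Q$-linearly independent values under $\nu$. They are therefore algebraically independent on $W_h$, and form a transcendence basis of $F_{h+1}$ over $H_h$. For $h=0$, condition (\ref{top}) says that $F_1=H_0$. Combining the bases of $H_h/F_h$ and $F_{h+1}/H_h$ proves the theorem.\qed

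\section{Solutions with prescribed values}\label{secsol}

\begin{proof}[Proof of Proposition \ref{solve}]
Apply Theorem \ref{triang} to an abstract generic point $(z,w)$ of $V$ over $C$. We embed the fields $F_0=C,F_1,\dots,F_{s+1}$ into $L'$ one after the other, identifying each with its image. Once $F_h$ is embedded, we can define $A_h=\{m\in M_h:m\cdot z\in D\}$. Put $A_{-1}=0$. We maintain the following conditions, for some $q$ depending on $h$:
\begin{enumerate}
\item[(i)] $w^m=E(m\cdot z)$ for all $m\in A_{h-1}$;
\item[(ii)] $y_1,\dots,y_q\in F_h$, the $\partial_i$ with $i>q$ vanish on $F_h$, and $\td(F_h/C)=q+\dim A_{h-1}$;
\item[(iii)] $A_h\cap S_h=A_{h-1}$.
\end{enumerate}
They hold for $h=0$ with $q=0$. Assume them for some $h\le s$, and let $a_1,\dots,a_r$ be a basis of $A_h$ modulo $A_{h-1}$. By (iii), it extends to a basis $(a_j)$ of $M_h$ modulo $S_h$.

We claim that $E(a_1\cdot z),\dots,E(a_r\cdot z)$ are algebraically independent over $F_h$. Let $H$ be the algebraic closure of the field they generate over $F_h$. By (i), it contains $z^{A_h}$ and $E(z^{A_h})$. By freeness and Lemma \ref{ax}, the forms $\omega(m\cdot z)$, for $m$ in a basis of $A_h$, are independent in $\Omega_{L'/C}$. They vanish on every $\partial_i$, so they remain independent when we add $dy_1,\dots,dy_q$. Hence
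\[
\td(H/C)\ge q+\dim A_h=\td(F_h/C)+r,
\]
which proves the claim. By compatibility, the $\partial_i$ with $i>q$ vanish on $H$. So $y_{q+1},\dots,y_n$ are algebraically independent over $H$.

Let $(b_i)$ be a basis of $S_{h+1}$ modulo $M_h$. For $j\le r$ and all integers $l\ge1$, send $w^{a_j/l}$ to $E(a_j\cdot z/l)$. Send the remaining $w^{a_j}$, and the $b_i\cdot z$, to $y_{q+1},y_{q+2},\dots$. There are enough of these because $\td(F_{h+1}/C)\le n$. By Theorem \ref{triang}, this extends to an embedding of $F_{h+1}$ over $F_h$, and (i) and (ii) hold for $h+1$.

To check (iii), take $m\in A_{h+1}\cap S_{h+1}$, and write $m=m'+\sum\rho_ib_i$ with $m'\in M_h$ and $\rho_i\in\Q$. If $b_i\cdot z=y_l$, then $\rho_i=\partial_l(m\cdot z)\in\partial_l(D)$. As $1\notin\partial_l(D)$, we get $\rho_i=0$. So $m\in A_h$.

At $h=s+1$ we have a generic point of $V$ satisfying (1), and $q=n-\dim A$. The restrictions of $\partial_1,\dots,\partial_n$ to $F_{s+1}$ span a space of dimension exactly $q$, by (ii). The $\omega_j$ form a basis of $\Omega_{F_{s+1}/C}$ by Lemma \ref{basis}, so (2) follows.
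\end{proof}

\section{$B$ is a Zilber field}\label{verif}

We return to the notation of \S\ref{subfield}.

\begin{prop}\label{easy}
All the pairs $(D_\alpha,U_\alpha)$ are tight, and $B$ is a $\sigma$-stable field satisfying (ELA), (STD) and (SP), with kernel $\lambda\Z$. Every perfectly rotund Kummer-generic variety over $B$ is rich in $B$.
\end{prop}
\begin{proof}
Each of the tasks (b), (c), (d) adjoins a tuple $x$, linearly independent modulo $D_\alpha$, with $\td(\langle x\rangle/F_\alpha)$ at most the length of $x$. So equality holds in (\ref{strong}), and tightness is preserved. The same argument over $(0,\emptyset)$ shows that the initial pair is tight.

The kernel on $\Q\lambda$ is $\lambda\Z$, and it never grows. In (b), $E(a)$ is transcendental over $F_\alpha$. In (c), no non-trivial power of $b$ lies in $E(D_\alpha)$, since this group is divisible and contains the roots of unity. In (d), we use that $V\times\bar V$ is free.

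Tasks (b) and (c) give $B=\bigcup F_\alpha$ and $E(B)=B^\times$. Axiom (SP) is (\ref{strong}) for $(0,\emptyset)$. A variety as in (d) receives further independent solutions for as long as it is not rich.
\end{proof}

Call a pair \emph{small} if $U_0$ is finite and $D$ is a finite-dimensional subspace of $B$ containing $\lambda$. The equality in (\ref{strong}) at each step depends on finitely many parameters. By induction on $\alpha$, every finite subset of $B$ therefore lies in the field of a small tight pair. Taking sums, every countable subset lies in the field of a countable tight pair.

\subsection{Counting solutions}

\begin{lem}\label{dich}
Let $(D,U_0)$ be tight with field $F$, and let $X\subset\G^n$ be perfectly rotund and defined over a subfield $F'\subset F$. A solution $x$ of $X$ generic over $F'$ either lies in $D^n$ or is generic over $F$.
\end{lem}
\begin{proof}
Let $r$ be the dimension of $\{m:m\cdot x\in D\}$. By (\ref{strong}), $\td(\langle x\rangle/F)\ge n-r$. If $0<r<n$, perfect rotundity gives $\td(\langle x\rangle/F)<n-r$. So $r=n$ or $r=0$.
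\end{proof}

\begin{lem}\label{stop}
Let $X\subset\G^n$ be perfectly rotund, Kummer-generic and rich in $D_\alpha$. Then every solution of $X$ in $B$ that is generic over a field of definition $F'\subset F_\alpha$ lies in $D_\alpha^n$.
\end{lem}
\begin{proof}
Otherwise, some such solution $x$ first appears in $D_{\beta+1}$, with $\beta\ge\alpha$. By Lemma \ref{dich}, it is generic over $F_\beta$. Tasks (b) and (c) would put $x$ or $E(x)$ inside $F_\beta$, against freeness. So the step adjoins $z,\bar z$ for a variety $V$ that is not rich in $D_\beta$.

Let $Y$, $Z$, $\bar Z$ be the spans of $x$, $z$, $\bar z$ in $D_{\beta+1}/D_\beta=Z\oplus\bar Z$. On subspaces of this quotient, the function
\[
\delta(T)=\td(T,E(T)/F_\beta)-\dim T
\]
is submodular and non-negative. Its zeros are therefore closed under sums and intersections. By perfect rotundity, $Y$, $Z$ and $\bar Z$ are minimal non-trivial zeros.

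Suppose that $Y$ is neither $Z$ nor $\bar Z$. Then $Y\cap Z=0$, so $(Y+Z)\cap\bar Z$ is non-trivial and equals $\bar Z$. The same holds with $Z$ and $\bar Z$ exchanged. Hence $x\equiv Pz+Q\bar z$ modulo $D_\beta$, with $P,Q\in\mathrm{GL}_n(\Q)$. Over $F_\beta$, the points $\langle Pz\rangle$ and $\langle Q\bar z\rangle$ are independent generic points of free varieties $V_1,V_2$ of dimension $n$, and their sum has transcendence degree $n$. So all translates of $V_1$ by points of $V_2$ coincide, and $V_1$ is a coset of a connected subgroup of $\G^n$. Such a subgroup is the product of a vector group and a torus. Freeness requires the torus to be $\G_m^n$ and the vector group to be non-trivial, which is impossible in dimension $n$.

Thus one of $z,\bar z$ equals $Px+d$, with $P$ rational and $d\in D_\beta^n$. As $D_\beta$ is $\sigma$-stable, $\bar V$ is not rich in $D_\beta$ either, so we may assume that it is $z$. Choose $q\ge1$ with $qP$ integral, and let $W$ be the unique variety with $q\cdot W=X$. The point $\langle x/q\rangle$ is generic in $W$, so the map $\xi\mapsto(qP)\cdot\xi+\langle d\rangle$ sends $W$ dominantly to $V$. If $x'\in D_\beta^n$ is a solution of $X$ generic over a large finitely generated field, then $\langle x'/q\rangle$ is also generic in $W$, by uniqueness. So $Px'+d$ is a generic solution of $V$. Hence $V$ is rich in $D_\beta$, a contradiction.
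\end{proof}

\begin{prop}\label{count}
A perfectly rotund Kummer-generic $X\subset\G^n$ has only countably many solutions in $B$ that are generic over a given finitely generated field of definition in $B$.
\end{prop}
\begin{proof}
Call a set of solutions \emph{large} if, for each countable field of definition in $B$, it contains a solution generic over that field. If a countable union is large, so is one of its members. Suppose that the statement fails. Applying Lemma \ref{dich} to countable tight pairs, we see that the solutions of $X$ in $B$ form a large set.

Let $\alpha$ be least such that some translate $X+\langle d\rangle$, with $d\in B^n$, is rich in $D_\alpha$. It exists because richness is witnessed by countably many solutions, and $\kappa$ has uncountable cofinality. Replace $X$ by this translate. By Lemma \ref{stop}, its solutions in $D_\alpha$ form a large set. In particular $\alpha>0$.

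If $\alpha$ is a limit, it has countable cofinality, by minimality. If it is a successor, $D_\alpha/D_{\alpha-1}$ is countable. In either case $D_\alpha^n$ is a countable union of cosets $d+D_\beta^n$ with $\beta<\alpha$, and one of these contains a large set of solutions. Then $X-\langle d\rangle$ is rich in $D_\beta$, contradicting minimality.
\end{proof}

\subsection{The remaining axioms}
The passage to arbitrary rotund varieties is standard; compare \cite[\S5.1]{Man}.

\begin{prop}\label{rest}
$B$ satisfies (SEC) and (CCP).
\end{prop}
\begin{proof}
Let $(D,U_0)$ be a small tight pair with field $F$. For (SEC), we prove the following by induction on $n$. \emph{Let $V$ be rotund of dimension $n$ over $F$, with generic point $(z,w)$. If $z$ is linearly independent modulo $D$, and $w$ is multiplicatively independent modulo $E(D)$, then $V$ has a solution in $B$ generic over $F$.}

Take a minimal $M\ne0$ with $\td(z^M,w^M/F)=\dim M$. After a change in $\mathrm{GL}_n(\Z)$, it corresponds to the first $r$ coordinates. If their locus is free, it is perfectly rotund. It then has a solution generic over $F$, by Proposition \ref{easy} and the Thumbtack Lemma. Otherwise $r=1$, and either $z_1\in F\setminus D$ or $w_1\in F\setminus E(D)$. In that case $z_1$, or a logarithm of $w_1$, is a generic solution by (\ref{strong}). Adjoin the solution to $D$, obtaining a small tight pair, and extend it to a generic point of $V$ over $F$. The inductive hypothesis applies to the locus of the remaining coordinates over the new field.

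For (CCP), let $x$ be a solution of a rotund variety of dimension $n$, generic over a field of definition inside $F$. Rotundity gives $\td(\langle x\rangle/F)\le\dim_\Q(x/D)$, so adjoining $x$ to $D$ preserves tightness. It thus suffices to show that $D$ has only countably many finite-dimensional tight extensions in $B$, with $U_0$ fixed. Each is reached by finitely many minimal tight extensions. A minimal one is generated by an element of the current field, by a logarithm of such an element, or by a generic solution of a perfectly rotund variety over that field. After dividing the solution by an integer, the variety is Kummer-generic. By (STD) and Proposition \ref{count}, there are countably many choices at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Take $\kappa=2^{\aleph_0}$. By Propositions \ref{easy} and \ref{rest}, $B$ is a $\sigma$-stable Zilber field with kernel $\lambda\Z$. It contains $i$ and $U$, and \textsc{base} makes every real number the constant term of an element of $U$. So $z\mapsto z(0)$ is onto $\C$, and $B\cong\B$. The remaining assertions are read off (\ref{twist}).
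\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K_E$ have dimension $\mu$, and take $\kappa\ge\mu$. Inequality (\ref{strong}) for the pairs $(0,U_0)$ says that $U$ is $\ecl$-independent in $B$, and $|U|=\kappa$. By Fact \ref{categ}, we may identify $K$ with the closure in $B$ of a subset of $U$ of cardinality $\mu$. This field is $\sigma$-stable, since $U$ is real. It contains the logarithm $a=v/t$ of $2$ adjoined at the first step. Put $\varepsilon=1/|a|$. If $|z|<\varepsilon$, then $z\in\m$, and
\[
E(z)-\sum_{j<n}z^j/j!\in z^n(1/n!+\m).
\]
This gives the inequality. The case $n=2$ and the functional equation give $E'=E$.
\end{proof}

\section{Further results}\label{further}

\subsection{A complete quasiminimal exponential field}
We prove Theorem \ref{complete}. Now $k$ is countable, $v$ is the valuation of $\widehat K$, and $\m$ is its maximal ideal. We have $\widehat K=P\oplus\m$, where $P$ is the countable space of finite sums with exponents $\le0$. So $\mathcal E$ is a closed subspace of $(\widehat K^\times)^P$. Since $\widehat K^\times$ is divisible, we have:
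\begin{itemize}
\item[$(\dagger)$] if $\Lambda\subset\widehat K$ is a finite-dimensional $\Q$-subspace, and $b_1,\dots,b_q$ are linearly independent modulo $\Lambda+\m$, then any $E\in\mathcal E$ can be modified to take prescribed values at the $b_j$, without changing it on $\Lambda$.
\end{itemize}
The group $\widehat K^\times/(1+\m)$ is countable and $E(\m)=1+\m$. So $(\dagger)$ shows that a generic $E$ is surjective, and also that its kernel has infinite rank. Every $E\in\mathcal E$ satisfies (CCP), and finite sets have countable closure. Indeed, generic solutions are non-singular by Lemma \ref{basis}, non-singular solutions are isolated, and $\widehat K^n$ is separable.

\begin{lem}
A generic $E\in\mathcal E$ satisfies (SP).
\end{lem}
\begin{proof}
Let $p_1,p_2,\dots$ be a basis of $P$, and fix $r$. Choose $u_1,\dots,u_r\in k$ and derivations $\partial_i$ of $k$ that kill the coefficients of $p_1,\dots,p_r$ and satisfy $\partial_iu_j=\delta_{ij}$. Let them act coefficientwise. The condition $\det(\partial_iE(p_j)/E(p_j))\ne0$ is open. It is also dense, because multiplying $E(qp_j)$ by $\exp(qu_jt^N)$ adds $t^N\mathrm{Id}$ to the matrix. When it holds for all $r$, the $\omega(p_j)$ are independent modulo the span of $\omega(\m)$. By Lemma \ref{ax} for $d/dt$, the forms attached to a basis of $\m$ are independent too. So $\omega$ sends $\Q$-linearly independent tuples to independent differentials.
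\end{proof}

Given (SP), axiom (SEC) follows if each free rotund $V$ of dimension $n$ has solutions linearly independent over any finite tuple \cite[\S2.3]{KirN}. Indeed, once the tuple defines $V$ and is enlarged so that its predimension is minimal, any such solution is generic.

There are uncountably many varieties, so we must treat them uniformly. A dense open subset of $V$ can be written as $\{g_1=\dots=g_n=0,\ f\ne0\}$, with the $dg_i$ independent on it. We regard $(g,f)$ as a point in the finite-dimensional space of tuples of Laurent polynomials of some bounded degree.

\begin{lem}\label{local}
Let $(g,f)$ be as above, and let $E_0\in\mathcal E$. There are open neighbourhoods $\mathcal N$ of $(g,f)$ and $\mathcal U$ of $E_0$, and a meagre set $\mathcal Z\subset\mathcal E$, with the following property. For $(g',f')\in\mathcal N$ and $E\in\mathcal U\setminus\mathcal Z$, the system $g'=0$, $f'\ne0$ has solutions linearly independent over any given finite tuple.
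\end{lem}
\begin{proof}
Let $k'=\acl k(y_1,\dots,y_n)$, and let $L'$ be the completion of $k'\Pu$, with maximal ideal $\m'$ and coefficientwise derivations $\partial/\partial y_i$. The constant field is $\widehat K$. Extend $E_0$ to $D=\widehat K+\m'$ by the exponential series, and let $(z,w)$ be given by Proposition \ref{solve}. After a change in $\mathrm{GL}_n(\Z)$, we have
\begin{equation}\label{stuck}
z_j=c_j+x_j,\qquad w_j=E_0(c_j)\exp(x_j)\qquad(j\le r)
\end{equation}
with $c_j\in\widehat K$ and $x_j\in\m'$, while $z_{r+1},\dots,z_n$ are linearly independent modulo $D$. By freeness, there is $N>0$ such that the truncations of $z_1,\dots,z_n$ at exponent $N$ are linearly independent modulo $\widehat K$. By Lemma \ref{basis}, the Jacobian
\[
J=\det(\partial g_i/\partial z_j+w_j\,\partial g_i/\partial w_j)
\]
is non-zero at $(z,w)$.

Truncate $x_j$ for $j\le r$, and $z_j,w_j$ for $j>r$, at a much larger exponent. Keeping the formulas (\ref{stuck}), we obtain a point $(z^*,w^*)$ close to $(z,w)$. Let $T\subset k'$ be a finite set containing the coefficients of these truncations, the coefficients of $z$ up to exponent $N$, and the inverses of the leading coefficients of the $w_j^*$, of $J(z^*,w^*)$ and of $f(z^*,w^*)$. Each $k$-homomorphism $\phi:k[T]\to k$, applied coefficientwise, gives a point $(z^\phi,w^\phi)\in\G^n(\widehat K)$. Uniformly in $\phi$:
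\begin{itemize}
\item $v(z_j^\phi)\ge v(z_j)$;
\item $w_j$, $J$ and $f$ have the same valuations at $(z^\phi,w^\phi)$ as at $(z,w)$;
\item $v(g_i(z^\phi,w^\phi))\ge v(g_i(z^*,w^*))$, which can be made as large as we like by the choice of the truncation.
\end{itemize}

For a large $N'$, put
\begin{align*}
\mathcal U&=\{E:v(E(c_j)-E_0(c_j))>N'\text{ for }j\le r\},\\
\mathcal W_\phi&=\{E\in\mathcal U:v(E(z_j^\phi)-w_j^\phi)>N'\text{ for }j>r\}.
\end{align*}
If $E\in\mathcal W_\phi$, then $E(z^\phi)$ is close to $w^\phi$ in all coordinates, by (\ref{stuck}). Apply Hensel's lemma to $\zeta\mapsto g'(z^\phi+\zeta,E(z^\phi)\exp\zeta)$. It shows that the truncation, $N'$ and $\mathcal N$ can be chosen independently of $\phi$ so that the following holds. For all $(g',f')\in\mathcal N$ and $E\in\mathcal W_\phi$, the system has a solution $z^\phi+\zeta$ with all $\zeta_j$ in $I=\{x:v(x)>N\}$.

Let $\Lambda_0$ be a finite-dimensional $\Q$-subspace of the countable space $\widehat K/I$. Let $\mathcal W(\Lambda_0)$ be the union of the open sets $\mathcal W_\phi$ for which $z^\phi$ is linearly independent over $\Lambda_0$ in $\widehat K/I$. We claim that it is dense in $\mathcal U$. Take a finite-dimensional $\Lambda\subset\widehat K$ containing the $c_j$. Choose an algebraically closed $k_0\subset k$ of finite transcendence degree that defines the locus of $T$ over $k$, and contains the coefficients up to exponent $N$ of $\Lambda$ and $\Lambda_0$. Since $k$ has infinite transcendence degree, some $\phi$ is injective on $k_0[T]$. For this $\phi$, a rational combination of coefficients of $z$ up to exponent $N$ is sent into $k_0$ only if it already lies there. Hence $z^\phi$ is independent over $\Lambda_0$, and $z^\phi_{r+1},\dots,z^\phi_n$ are independent modulo $\Lambda+\m$. By $(\dagger)$, every $E\in\mathcal U$ agrees on $\Lambda$ with a member of $\mathcal W_\phi$. This proves the claim.

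We take $\mathcal Z$ to be the union of the countably many sets $\mathcal U\setminus\mathcal W(\Lambda_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By second countability, countably many of the sets $\mathcal N\times\mathcal U$ in Lemma \ref{local} cover all the pairs $((g,f),E_0)$, over all $n$ and all degrees. An $E$ that satisfies (SP) and avoids the corresponding sets $\mathcal Z$ satisfies (SEC). Thus a generic $E$ satisfies (ELA), (SP), (SEC) and (CCP).

Finally, consider an exponential field with (ELA) in which finite sets have countable closure, and every free rotund $V\subset\G^n$ of dimension $n$ has a solution. By a theorem of Bays and Kirby \cite[Corollary 11.7]{BK}, such a field is quasiminimal, with no assumption on the kernel (see also \cite[\S4]{KirB}).
\end{proof}

\subsection{Limits of the method}\label{limits}
In Proposition \ref{solve} we have no control over the monomials $w^{b_i}$. They may be infinitely close to $1$ while $b_i\cdot z$ is far from the kernel. This is why $E$ is not increasing on the infinite real elements. It is also why the kernel grows in a complete field, where the logarithm series turns such a point into a new period. In $B$ this is avoided because $B$ is not closed under that series.

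We do not know whether an involution can make $E$ both continuous and increasing on the whole fixed field. Nor do we know whether some $E\in\mathcal E$ satisfies all of Zilber's axioms, which would identify $\B$ with $\widehat K_E$.

\end{document}
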